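\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{The Point Process of the Relativistic GRW Theory:\\ An Elementary Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\Lab}{\mathscr{L}}
\newcommand{\Graphs}{\mathcal{G}}
\newcommand{\hyper}{\mathbb{H}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scp}[2]{\langle #1|#2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
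\newtheorem{ass}{Assumption}
\newenvironment{proof}{\noindent\textit{Proof. }}{\hfill$\square$\medskip}
\newenvironment{proofthm}[1]{\noindent\textit{Proof of Theorem~\ref{#1}. }}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
The relativistic Ghirardi--Rimini--Weber (GRW) theory with flash ontology describes matter by a point process in space-time. Tumulka proved that in Minkowski space-time this process exists, is unique in distribution, and is governed by a positive-operator-valued measure. The hard step is the unitarity of the Dirac evolution from a Cauchy surface to a hyperboloid, which he derived from theorems on Bohmian trajectories and on scattering. We give a short proof in which this step is reduced to two integrations by parts. It requires no decay of the external potential, and it extends to a class of time-dependent potentials.
\end{abstract}

\tableofcontents

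\section{Introduction}

The subject of this paper is the mathematical existence of a relativistic collapse theory. In the theory of Ghirardi, Rimini, and Weber \cite{GRW86}, wave functions collapse spontaneously, and Bell \cite{Bell87} suggested regarding the space-time centers of the collapses, now called \emph{flashes}, as the constituents of matter. Tumulka \cite{Tum06} found a relativistic version, rGRWf, in which the collapses take place along hyperboloids. His work \cite{Tum09} on the point processes of GRW theories culminates in an existence theorem for rGRWf in Minkowski space-time, with a Dirac particle in an external potential for each type of flash (Theorem~7 in Section~4.3 of the arXiv version).

We give a new proof of that theorem, under a weaker hypothesis on the potential. We use two outside results, both classical: the solvability of the Cauchy problem for the Dirac equation, and Kolmogorov's extension theorem for probability measures. No result of \cite{Tum09} is assumed. The new ingredient is Lemma~\ref{lemma:escape}. It replaces the Bohmian trajectories and the flux-across-surfaces theorem of the original proof, and it needs neither Fourier analysis nor spectral theory. Section~\ref{sec:def} defines the process, Section~\ref{sec:exist} contains the proof, and Section~\ref{sec:outlook} treats time-dependent potentials and discusses earlier work.

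\subsection{Physical Motivation}

A hyperboloid is not a Cauchy surface, since a particle that approaches the speed of light can stay below it forever. If this happened with positive probability, the flash densities would not integrate to one.

For a massless particle it does happen, so the proof has to use the mass. The idea is the following. The probability of being near or outside a light cone can only decrease, and it decreases at a rate that measures how far the current is from being lightlike. If the rate is small, then bilinear expressions of the type $\overline\psi\chi$ are small. But the Dirac equation expresses $m|\psi|^2$ through such expressions, up to a divergence. Thus the probability must keep decreasing until nothing is left.

\medskip

We use units with $\hbar=c=1$ and write space-time points as $x=(t,q)$ with $q\in\RRR^3$. A family $T(z)$ of bounded operators on a separable Hilbert space is \emph{weakly measurable} if all functions $z\mapsto\scp{\phi}{T(z)\chi}$ are Borel. By polarization and continuity, it is enough to check this for $\phi=\chi$ in a dense subspace. Expanding in orthonormal bases shows that products and tensor products of such families are weakly measurable, and that $\|T(z)\phi\|^2$ is Borel. Operator integrals are meant in the weak sense. A \emph{POVM} is a weakly $\sigma$-additive measure whose values are positive operators and whose total mass is $I$.

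\section{The Relativistic Flash Process}
\label{sec:def}

The definitions in this section are those of \cite{Tum06,Tum09}, written out in a Lorentz frame.

\subsection{Surfaces and the Dirac Equation}

Let $M=\RRR^4$ be Minkowski space-time with metric $\mathrm{diag}(1,-1,-1,-1)$. Let $\Graphs$ be the set of all graphs
\be
\Sigma_f=\bigl\{(f(q),q):q\in\RRR^3\bigr\}\,,\qquad f\in C^\infty(\RRR^3,\RRR)\,,\quad |\nabla f|<1\,.
\ee
Cauchy surfaces are always understood to be smooth and spacelike. They belong to $\Graphs$, because they meet each line $q=\mathrm{const.}$ exactly once and transversally. So do the \emph{future hyperboloids} $\hyper_s(x')$ with $s>0$ and $x'=(t',q')$, for which
\be\label{hyper}
f(q)=t'+\sqrt{s^2+|q-q'|^2}\,.
\ee
For $x$ in the future light cone of $x'$, let $\tau(x,x')=\sqrt{(t-t')^2-|q-q'|^2}$. If $\tau(x,x')>0$, we put $\hyper(x,x')=\hyper_{\tau(x,x')}(x')$.

Fix a mass $m>0$, a charge $e$, and a smooth real potential $A_\mu$. With $\alpha^k=\gamma^0\gamma^k$, $\beta=-\gamma^0$, $a_k=eA_k$, and $V=-eA_0$, the Dirac equation $-\I\gamma^\mu(\partial_\mu-\I eA_\mu)\psi=m\psi$ reads
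\be\label{Dirac}
\I\dot\psi=\alpha\cdot(-\I\nabla-a)\psi+m\beta\psi+V\psi\,.
\ee
The matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ are Hermitian, anticommute, and have square $1$. Every smooth solution obeys the continuity equation
\be\label{continuity}
\partial_t|\psi|^2+\Div(\psi^*\alpha\psi)=0\,.
\ee
We quote the standard theorem on the Cauchy problem \cite[Theorem~2]{Mue11}; see also \cite{Dim82} and \cite[Section~5]{Bar15}.

\begin{quote}
(C) \textit{For every Cauchy surface $\Sigma$ and every $\phi\in C_0^\infty(\Sigma,\CCC^4)$, equation \eqref{Dirac} has exactly one smooth solution $\psi$ on $M$ with $\psi|_\Sigma=\phi$. Its support lies in the union of the causal future and the causal past of $\supp\phi$.}
\end{quote}

Let $\Sol$ be the space of smooth solutions whose initial value $\psi_0=\psi(0,\cdot)$ has compact support. By (C), each of them is supported in a set $\{|q|\leq|t|+R\}$, and their initial values are dense in $\Hilbert_0=L^2(\RRR^3,\CCC^4)$.

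On $\Sigma=\Sigma_f$, the Riemannian volume is $\D^3x=\sqrt{1-|\nabla f|^2}\,\D q$, and the future unit normal satisfies $n_\mu\,\D^3x=(1,-\nabla f)\,\D q$. The Hilbert space $\Hilbert_\Sigma$ of square-integrable spinor fields on $\Sigma$ therefore has the norm
\be\label{norm}
\|\phi\|_\Sigma^2=\int_\Sigma\overline\phi\,\gamma^\mu n_\mu\,\phi\:\D^3x=\int_{\RRR^3}\phi^*S_f\,\phi\:\D q\,,\qquad S_f:=1-\alpha\cdot\nabla f\,.
\ee
The eigenvalues of $S_f$ are $1\pm|\nabla f|$. In particular $S_f$ is continuous and positive definite, so $C_0^\infty(\Sigma,\CCC^4)$ is dense in $\Hilbert_\Sigma$.

\subsection{Definition of the Flash Process}

Fix a rate $\lambda>0$ and a profile function $\ell:[0,\infty)\to[0,1]$. For a hyperboloid $\Sigma$ and $x\in\Sigma$, the \emph{flash rate operator} on $\Hilbert_\Sigma$ is
\be\label{Lambda}
\bigl(\Lambda_\Sigma(x)\phi\bigr)(y)=\lambda\,\mathcal{N}(y)\,\ell\bigl(\dist(x,y)\bigr)\,\phi(y)\,,\qquad
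\mathcal{N}(y)^{-1}=\int_\Sigma\ell\bigl(\dist(z,y)\bigr)\,\D^3z\,,
\ee
where $\dist$ is the Riemannian distance in $\Sigma$. Let $U_\Sigma:\Hilbert_0\to\Hilbert_\Sigma$ be the Dirac evolution, which will be constructed below. If $x$ lies in the open future cone of $x'$, set
\be\label{K}
K_{x'}(x)=\E^{-\lambda\tau(x,x')/2}\,U_\Sigma^{-1}\,\Lambda_\Sigma(x)^{1/2}\,U_\Sigma\,,\qquad\Sigma=\hyper(x,x')\,,
\ee
and set $K_{x'}(x)=0$ otherwise. (The boundary of the cone, where the hyperboloid degenerates, is a null set.)

Let $\Lab$ be a finite set of labels, with a seed flash $x_{i,0}\in M$ for each $i\in\Lab$. For a vector $n=(n_i)_{i\in\Lab}$ of nonnegative integers, define on $\Hilbert_0^{\otimes\Lab}$ the operator
\be\label{L}
L_n=\bigotimes_{i\in\Lab}K_{x_{i,n_i-1}}(x_{i,n_i})\cdots K_{x_{i,0}}(x_{i,1})\,,
\ee
with empty products equal to $I$. The history space is $\Omega=M^{\Lab\times\NNN}$ with the product $\sigma$-algebra.

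\begin{defn}
An \textbf{rGRWf process} with initial unit vector $\Psi\in\Hilbert_0^{\otimes\Lab}$ is a random element $(X_{i,k})$ of $\Omega$ such that, for every $n$, the variables $X_{i,k}$ with $1\leq k\leq n_i$ have the joint Lebesgue density $\|L_n\Psi\|^2$.
\end{defn}

\section{Existence Theorem in Minkowski Space-Time}
\label{sec:exist}

\begin{ass}\label{ass:profile}
The function $\ell$ is Borel, and $0<\int_0^\infty\ell(u)\,\E^{\kappa u}\,\D u<\infty$ for all $\kappa>0$.
\end{ass}

\begin{ass}\label{ass:A}
In some Lorentz frame, the smooth potential $A_\mu$ is independent of time and $A_0$ is bounded.
\end{ass}

We work in that frame. Assumption~\ref{ass:profile} is the same as in \cite{Tum09}. In place of the boundedness of $A_0$, it is required there that all four components satisfy $|A_\mu(q)|<C(1+|q|)^{-4-\xi}$ for some $\xi>0$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:profile} and \ref{ass:A}, the following statements hold.
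\begin{itemize}
\item[(a)] For every $\Sigma\in\Graphs$, the map $\psi_0\mapsto\psi|_\Sigma$, $\psi\in\Sol$, extends to a unitary isomorphism $U_\Sigma:\Hilbert_0\to\Hilbert_\Sigma$.
\item[(b)] For every future hyperboloid $\Sigma$, the operators $\Lambda_\Sigma(x)$ are well defined, bounded, positive, and weakly measurable in $x$, and $\int_\Sigma\Lambda_\Sigma(x)\,\D^3x=\lambda I$. Moreover, $U_{\hyper(x,x')}^{-1}\Lambda_{\hyper(x,x')}(x)\,U_{\hyper(x,x')}$ is weakly measurable in $(x,x')$.
\item[(c)] For every finite $\Lab$, all seed flashes, and every unit vector $\Psi$, an rGRWf process exists and is unique in distribution. Its distribution is $\scp{\Psi}{G(\cdot)\Psi}$, where $G$ is a POVM on $\Omega$ that does not depend on $\Psi$.
\end{itemize}
\end{thm}

By (a), the unitaries $U_\Sigma^{\Sigma'}=U_{\Sigma'}U_\Sigma^{-1}$ satisfy $U_\Sigma^\Sigma=I$ and $U_{\Sigma'}^{\Sigma''}U_\Sigma^{\Sigma'}=U_\Sigma^{\Sigma''}$. Also, $\tau(\cdot,x')$ is visibly smooth with nonzero gradient inside the cone and vanishes exactly on its boundary. Together with (b), these are the hypotheses of the abstract existence theorem of \cite{Tum09}, and (c) is its conclusion. Thus Theorem~\ref{thm:main} contains all of \cite[Theorem~7]{Tum09}.

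\begin{lemma}\label{lemma:escape}
(No escape) Under Assumption~\ref{ass:A}, for all $\psi\in\Sol$ and $\Sigma_f\in\Graphs$,
\be\label{escape}
\lim_{T\to\infty}\int_{\{f\geq T\}}|\psi(T,q)|^2\,\D q=0\,,\qquad
\lim_{T\to\infty}\int_{\{f\leq-T\}}|\psi(-T,q)|^2\,\D q=0\,.
\ee
\end{lemma}

\begin{proof}
Write $S=S_f$ and $v=\sup|V|$. We use the weighted scalar product
\be
\scp{\phi}{\chi}_t=\int_{\RRR^3}\E^{f(q)-t}\,\phi(t,q)^*\chi(t,q)\,\D q
\ee
and its norm $\|\cdot\|_t$. All integrands below have compact support in $q$. The first integral in \eqref{escape} is at most $\|\psi\|_T^2$, so we show that $\|\psi\|_T\to0$.

Integrate \eqref{continuity} by parts against the weight. Since $0\leq S\leq2$ implies $S^2\leq2S$, we get
\be\label{first}
\frac{\D}{\D t}\|\psi\|_t^2=-\scp{\psi}{S\psi}_t\leq-\tfrac12\|S\psi\|_t^2\,.
\ee
The potential is independent of time, so $\dot\psi$ lies in $\Sol$ and obeys \eqref{first} as well. Hence
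\be\label{ED}
E:=\|\psi\|_t^2+\|\dot\psi\|_t^2\quad\text{and}\quad D:=\|S\psi\|_t^2+\|S\dot\psi\|_t^2\quad\text{satisfy}\quad D\leq-2\dot E\,.
\ee

Next, multiply \eqref{Dirac} by $\psi^*\beta$ and take real parts. The matrices $\beta\alpha^k$ are anti-Hermitian, so the term with $a$ drops out and
\be
m|\psi|^2=\Re\,\psi^*\beta(\I\dot\psi-V\psi)+\tfrac12\Div(\psi^*\I\beta\alpha\psi)\,.
\ee
Integrate this by parts against the weight, too. The last term contributes
\[
-\tfrac{\I}{2}\scp{\psi}{\beta\,(\alpha\cdot\nabla f)\psi}_t=-\tfrac{\I}{2}\scp{\psi}{\beta(1-S)\psi}_t\,.
\]
Since $\scp{\psi}{\beta\psi}_t$ is real, we obtain
\be\label{second}
m\|\psi\|_t^2=\Re\,\scp{\psi}{\beta(\I\dot\psi-V\psi+\tfrac{\I}{2}S\psi)}_t\,.
\ee
Because $\beta$ anticommutes with the $\alpha^k$, we have $2\beta=\beta S+S\beta$, and so
\be\label{null}
|\scp{\psi}{\beta\chi}_t|\leq\tfrac12\bigl(\|\psi\|_t\,\|S\chi\|_t+\|S\psi\|_t\,\|\chi\|_t\bigr)\,.
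\ee
Apply \eqref{null} to $\chi=\dot\psi$ and to $\chi=V\psi$, noting that $V$ commutes with $S$. By the Cauchy--Schwarz inequality, the three terms in \eqref{second} are bounded by $\frac12\sqrt{ED}$, $v\sqrt{ED}$, and $\frac12\sqrt{ED}$, respectively. Thus
\be\label{key}
m^2\|\psi\|_t^4\leq(1+v)^2ED\,.
\ee
By \eqref{ED}, $ED\leq-\frac{\D}{\D t}E^2$, and by \eqref{first}, $\|\psi\|_t$ is nonincreasing. Integrating \eqref{key} over $[0,T]$ therefore yields
\be
\|\psi\|_T^2\leq\frac{(1+v)\,E(0)}{m\sqrt{T}}\longrightarrow0\,.
\ee

For the second limit, apply the first one to $\psi(-t,q)$ and $-f$. This is allowed because $\psi(-t,q)$ solves \eqref{Dirac} with $-\alpha,-\beta,-V$ in place of $\alpha,\beta,V$, and the new matrices obey the same relations.
\end{proof}

\begin{lemma}\label{lemma:unitary}
Under Assumption~\ref{ass:A}, for every $\Sigma=\Sigma_f\in\Graphs$, the restrictions $\psi|_\Sigma$ with $\psi\in\Sol$ satisfy $\|\psi\|_\Sigma=\|\psi_0\|$ and include all of $C_0^\infty(\Sigma,\CCC^4)$.
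\end{lemma}

\begin{proof}
Let $h:\RRR^3\to\RRR$ be bounded and Lipschitz. The vector field $q\mapsto\int_0^{h(q)}(\psi^*\alpha\psi)(t,q)\,\D t$ is Lipschitz with compact support, so its divergence has integral zero. By \eqref{continuity}, this says that
\be\label{Gauss}
\|\psi_0\|^2=\int_{\RRR^3}\psi^*(1-\alpha\cdot\nabla h)\psi\,\big|_{t=h(q)}\,\D q\,.
\ee
Take $h=\max\{-T,\min\{f,T\}\}$. Then $\nabla h=0$ almost everywhere on $\{|f|\geq T\}$, and \eqref{Gauss} becomes
\be
\|\psi_0\|^2=\int\limits_{\{|f|<T\}}\psi^*S_f\psi\,\big|_{t=f(q)}\,\D q+\int\limits_{\{f\geq T\}}|\psi(T,q)|^2\,\D q+\int\limits_{\{f\leq-T\}}|\psi(-T,q)|^2\,\D q\,.
\ee
As $T\to\infty$, the first term increases to $\|\psi\|_\Sigma^2$, and the other two tend to zero by Lemma~\ref{lemma:escape}.

Now let $\phi\in C_0^\infty(\Sigma,\CCC^4)$, with $|t|\leq T$ on $\supp\phi$. Choose a bounded smooth $\theta:\RRR\to\RRR$ with $0\leq\theta'\leq1$ and $\theta(u)=u$ for $|u|\leq T$. The graph $\Sigma_{\theta\circ f}$ contains $\supp\phi$. It is a Cauchy surface, because along any inextendible causal curve $t-\theta(f(q))$ increases strictly from $-\infty$ to $\infty$. By (C), there is $\psi\in\Sol$ with $\psi\bigl(\theta(f(q)),q\bigr)=\phi\bigl(f(q),q\bigr)$ for all $q$. Thus $\psi=\phi$ on $\supp\phi$. Every other point of $\Sigma$ is spacelike separated from $\supp\phi$, since $|\nabla f|<1$, so $\psi$ vanishes there by (C). Hence $\psi|_\Sigma=\phi$.
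\end{proof}

\begin{proofthm}{thm:main}
(a) By Lemma~\ref{lemma:unitary}, $\psi_0\mapsto\psi|_\Sigma$ is a densely defined isometry with dense range.\footnote{The extension $U_\Sigma$ acts by restriction on \emph{every} smooth solution $\psi$ with $\psi_0\in L^2$, and so agrees with the operator of \cite{Tum09}. Indeed, cut off $\psi_0$ smoothly outside a large ball. By finite propagation speed \cite[Section~5]{Bar15}, the resulting element of $\Sol$ equals $\psi$ on any given compact set once the ball is large enough.}

(b) The hyperboloid $\Sigma=\hyper_s(x')$ is a hyperbolic space of curvature $-1/s^2$, with
\be
\dist(x,y)=s\arcosh\bigl((x-x')^\mu(y-x')_\mu/s^2\bigr)\,.
\ee
In geodesic polar coordinates around $y$,
\be
\mathcal{N}(y)^{-1}=4\pi s^2\int_0^\infty\ell(u)\sinh^2(u/s)\,\D u=:\mathcal{N}_s^{-1}\,.
\ee
This number is independent of $y$, is Borel in $s$, and lies in $(0,\infty)$ by Assumption~\ref{ass:profile}. So $\Lambda_\Sigma(x)$ is multiplication by a bounded nonnegative function of $y$. For each $y$, the integral of that function over $x\in\Sigma$ equals $\lambda$, and Tonelli's theorem gives $\int_\Sigma\Lambda_\Sigma(x)\,\D^3x=\lambda I$.

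For measurability, let $s=\tau(x,x')$ and $\Sigma=\hyper(x,x')$, let $f$ be given by \eqref{hyper}, and put $y=(f(q),q)$. For $\psi\in\Sol$ and $p\in\{\frac12,1\}$,
\be
\scp{\psi_0}{U_\Sigma^{-1}\Lambda_\Sigma(x)^p\,U_\Sigma\psi_0}=\int_{\RRR^3}\Bigl(\lambda\,\mathcal{N}_s\,\ell\bigl(\dist(x,y)\bigr)\Bigr)^p\,\psi(y)^*S_f(q)\,\psi(y)\,\D q\,.
\ee
The integrand is a nonnegative Borel function of $(x,x',q)$, so the integral is Borel in $(x,x')$. The case $p=1$ proves the joint measurability in (b) and, for fixed $s$ and $x'$, the measurability of $\Lambda_\Sigma$. The case $p=\frac12$ shows that $K_{x'}(x)$, and hence every $L_n$, is weakly measurable.

(c) Substitute $t=t'+\sqrt{s^2+|q-q'|^2}$ in the future cone of $x'$. With $f$ as in \eqref{hyper}, we have $\partial t/\partial s=\sqrt{1-|\nabla f|^2}$, that is, $\D^4x=\D s\,\D^3x$. By (a) and (b), for every $\phi\in\Hilbert_0$,
\be\label{normalized}
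\int_M\|K_{x'}(x)\phi\|^2\,\D^4x=\int_0^\infty\lambda\,\E^{-\lambda s}\,\|U_{\hyper_s(x')}\phi\|_{\hyper_s(x')}^2\,\D s=\|\phi\|^2\,.
\ee
The same identity holds when $K_{x'}(x)$ acts on one factor of $\Hilbert_0^{\otimes\Lab}$, as one sees by expanding in an orthonormal basis of the remaining factors.

Raising $n_i$ by one multiplies $L_n$ from the left by $K_{x_{i,n_i}}(x_{i,n_i+1})$, acting on the $i$-th factor. By \eqref{normalized}, integrating the new density over $x_{i,n_i+1}$ gives back $\|L_n\Psi\|^2$. Thus, for any vector $\Psi$, these densities are consistent and have total mass $\|\Psi\|^2$. By Kolmogorov's extension theorem \cite[Theorem~5.14]{Kal97}, they are the marginals of exactly one measure $\mu_\Psi$ on $\Omega$. For $\|\Psi\|=1$, this is the existence and uniqueness of the process.

Finally, consider the measurable sets $B\subseteq\Omega$ for which there is a sesquilinear form $b_B$ with $\mu_\Psi(B)=b_B(\Psi,\Psi)$ for all $\Psi$. They include the algebra of cylinder sets: integrate $\scp{L_n\Phi}{L_n\Psi}$ over the base of the cylinder. They are closed under monotone limits, because by polarization the forms converge when their diagonal values do. By the monotone class theorem, they are all the measurable sets. Since $0\leq\mu_\Psi(B)\leq\|\Psi\|^2$, there is an operator $0\leq G(B)\leq I$ with $\mu_\Psi(B)=\scp{\Psi}{G(B)\Psi}$ for all $\Psi$. Then $G(\Omega)=I$, and $G$ is weakly $\sigma$-additive because each $\mu_\Psi$ is a measure.
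\end{proofthm}

The condition $m>0$ cannot be dropped. If $m=0$ and $A=0$, then by Huygens' principle a solution with initial support in the unit ball vanishes on every hyperboloid based at $(2,0,0,0)$.

\section{Outlook}
\label{sec:outlook}

\subsection{Time-Dependent Potentials}

It is conjectured in \cite[Section~4.3]{Tum09} that the potential need not be independent of time. Our method confirms this for a class that includes, for example, smooth oscillating potentials confined to a bounded region of space.

\begin{thm}\label{thm:time}
Theorem~\ref{thm:main} remains true if Assumption~\ref{ass:A} is replaced by the following one: $A_\mu$ is smooth, $A_0$ is bounded, and
\be
|\partial_tA_\mu(t,q)|\leq b(t)+C(1+|q|)^{-1-\varepsilon}
\ee
for some $b\in L^1(\RRR)$ and $C,\varepsilon>0$.
\end{thm}

\begin{proof}
Time independence was used only for the inequality in \eqref{ED}; in particular, \eqref{first}, \eqref{key}, and \eqref{Gauss} still hold. Now $\dot\psi$ solves \eqref{Dirac} with the source $(\dot V-\alpha\cdot\dot a)\psi$, so
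\be\label{source}
\dot E\leq-\tfrac12D+2g\sqrt{E}\,,\qquad g(t):=\|(\dot V-\alpha\cdot\dot a)\psi\|_t\,.
\ee
Let $t\geq0$. Since $f(q)\leq f(0)+|q|$, the weight $\E^{f(q)-t}$ is bounded on $\supp\psi$, and it is at most $\E^{f(0)-t/2}$ for $|q|\leq t/2$. The unweighted norm of $\psi(t,\cdot)$ is constant by \eqref{Gauss}. Splitting space at $|q|=t/2$ gives
\[
g(t)\leq C'\bigl(b(t)+(1+t)^{-1-\varepsilon}+\E^{-t/4}\bigr)\,,
\]
which is integrable. By \eqref{source}, $\frac{\D}{\D t}\sqrt{1+E}\leq g$, so $E$ is bounded, and then \eqref{source} gives $\int_0^\infty D\,\D t<\infty$. By \eqref{key}, the nonincreasing function $\|\psi\|_t^4$ is integrable and hence tends to zero. The new assumption is invariant under $t\mapsto-t$, so both limits in \eqref{escape} hold. The rest of the proof is unchanged.
\end{proof}

\subsection{Other Approaches}

We compare the argument with the closest earlier work and indicate which of its ideas are borrowed.

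\medskip

\underline{\textit{Tumulka}} \cite{Tum09} interprets the flux through a hyperboloid as the probability that a Bohmian trajectory crosses it. For this he needs the global existence of the trajectories \cite{TT05}. That the probability equals one is then deduced from the flux-across-surfaces theorem of D\"urr and Pickl \cite{DP03}, which is the source of the decay condition on $A_\mu$. Lemma~\ref{lemma:escape} and the identity \eqref{Gauss} replace these steps. We have kept his idea of proving surjectivity by extending a compact piece of the surface to a Cauchy surface, and his computations of $\mathcal N$ and of \eqref{normalized}. The last paragraph of the proof of Theorem~\ref{thm:main} is a condensed form of his extension argument for POVMs \cite{Tum08}. His later model with interaction \cite{Tum20} assumes a unitary evolution between all surfaces that meet each timelike line once. Theorem~\ref{thm:main}(a) provides the one-particle evolution for those that are smooth and spacelike.

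\medskip

\underline{\textit{Castrigiano, De Rosa, and Moretti}} \cite{CDM26} show for the free Dirac equation that the flux through every maximal achronal set equals the total probability. They prove a decay estimate for the current by non-stationary phase and insert it into their general theorem \cite{CDM25}, which, like our Lemma~\ref{lemma:unitary}, proceeds by flattening the surface. Their class of surfaces is larger than $\Graphs$. Their decay estimate rests on the Fourier representation of free solutions, so an external potential would require a further argument. Lemma~\ref{lemma:escape} treats the free and the non-free equation in one step.

\medskip

\underline{\textit{Alinhac}} \cite{Ali01} introduced energy estimates with a weight depending on $|q|-t$, known as ghost weights. Inequality \eqref{first} is of this kind. For the Dirac equation see Dong and Li \cite[Proposition~4.1]{DL21}; the null structure expressed by \eqref{null} is also familiar from that literature. The identity behind \eqref{second} is the time component of Gordon's decomposition of the current \cite{Gor28}. What is new here, to our knowledge, is to combine these facts into the closed inequality \eqref{key} and to deduce unitarity from it.

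\end{document}
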